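\documentclass[reprint,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\gev{\,{\rm GeV}}
\def\mev{\,{\rm MeV}}
\def\uev{\,\mu{\rm eV}}

\begin{document}

\title{Bounding the scale of $U(1)_{T3R}$ for any dark photon mass and decay mode using muonic hydrogen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dark photon and dark Higgs of $U(1)_{T3R}$ can cancel in $g_\mu-2$, which has been used to allow a symmetry-breaking scale as low as $V=10\gev$. We show that they cannot cancel in the hyperfine splitting of muonic hydrogen. At fixed $V$, the dark photon shifts the measured $n=2$ interval by between $17/60$ and $1$ times its contact value, whatever its mass. If one operator generates the $\mu$, $u$ and $d$ masses, any number of Higgs fields can only add to this shift at leading order. Existing data then give $V>29\gev$ for $m_{A'}\geq10\mev$, and $V>17\gev$ for every $m_{A'}$, at 95\% credibility and with no assumption about mediator decays. Both previously identified $g_\mu-2$ windows disagree with the data by more than $13\sigma$, and the associated $R_{K^{(*)}}$ benchmarks are excluded. A ground-state comparison at the ppm level would test the larger values of $V$ for which a cancellation is still needed.
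\end{abstract}

\maketitle

\section{Introduction}

The muon magnetic moment is the standard way to limit a light gauge boson with chiral muon couplings when its decays are unknown. The final Fermilab result~\cite{FNAL} and the 2025 Standard Model (SM) prediction~\cite{WP25} differ by
\begin{equation}
\Delta a_\mu=(38\pm63)\times10^{-11}.
\label{damu}
\end{equation}
For a boson coupled to the right-handed muon, this requires a symmetry-breaking scale $V\gtrsim200\gev$, provided that no scalar compensates its contribution. A recent study of a related model takes the scalar to be heavy and applies such a limit~\cite{Fang}.

Dutta, Ghosh, Huang and Kumar~\cite{DGHK} showed that the compensation can occur in the $U(1)_{T3R}$ model~\cite{DGK}, in which $\mu_R$, $\nu_R$, $u_R$ and $d_R$ are charged. At $V=10\gev$ they found two windows where the dark photon $A'$ and the dark Higgs $\phi'$ nearly cancel. One has a visibly decaying $A'$ of mass $56$--$200\mev$, and the other an invisibly decaying $A'$ of mass $10$--$30\mev$. The disappearance of the $g_\mu-2$ anomaly does not close these windows. It only moves the required $m_{\phi'}$ by about $1\mev$.

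Searches for on-shell mediators, particularly in meson decays~\cite{Dror}, can be very powerful once a final state is specified. But this model has a dark sector, whose content can change the final states, and its Higgs sector can be enlarged. It is therefore important to know what limit on $V$ survives such changes.

We obtain one from the hyperfine splitting of muonic hydrogen~\cite{CREMA}. Anomaly cancellation ties the axial coupling of the proton to that of the muon. Exchange of the $A'$ then produces a spin-spin force of strength $1/V^2$, which does not vanish for any $m_{A'}$. Scalar exchange is spin-independent at leading order, and pseudoscalar exchange has the same sign as $A'$ exchange when the fermion masses have a common origin. To our knowledge, the result is the first published limit on $V$ that is independent of both the mediator decays and the $g_\mu-2$ cancellation.

Several ingredients are known. The Goldstone behavior of a light axial boson goes back to Fayet~\cite{Fayet}, and forces on right-handed muons were studied in Ref.~\cite{BMP}. Carlson~\cite{Carlson} used the hyperfine splitting to limit particles introduced to cancel $g_\mu-2$ in models of the proton radius, and Keung and Marfatia~\cite{KM} treated pseudoscalars. The closest work is that of Frugiuele and Peset~\cite{FP}, who give $S$-state shifts and coupling limits for general mediators. Our shift reduces to theirs for a heavy $A'$. Their axial potential has no longitudinal term, so at fixed $V$ it vanishes as $m_{A'}\to0$. That term appears in Refs.~\cite{Fadeev}, where it is applied to other atoms. What we add is the shift of the interval actually measured, including its $P$ levels, a positive floor valid for all masses, control over the Higgs sector, and the resulting exclusion.

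Section~\ref{sec:model} sets up a general Higgs sector and solves the cancellation condition. Section~\ref{sec:hfs} derives the hyperfine shift, and Section~\ref{sec:allowed} compares it with data. Consequences for $b\to s\mu^+\mu^-$ follow in Section~\ref{sec:flavor}, and Section~\ref{sec:conclusion} contains our conclusions.

\section{The Model and the $g_\mu-2$ Cancellation}
\label{sec:model}

Below the electroweak scale, the interactions of $f=\mu,u,d$ are
\begin{align}
-{\cal L}={}&g A'_\rho\sum_f q_f\,\bar f\gamma^\rho P_Rf\nonumber\\
&+\sum_{f,i}\frac{m_f}{\sqrt2V}\,\phi_i\,\bar f\,(s_{fi}+iq_fp_{fi}\gamma^5)f ,
\label{L}
\end{align}
with $q_u=1$ and $q_d=q_\mu=-1$. The relation $m_{A'}^2=2g^2V^2$ defines $V$. We use unitary gauge, so the $\phi_i$ are the physical real spin-0 fields, with masses $M_i$. The electron is neutral under $U(1)_{T3R}$. As in Ref.~\cite{DGHK}, we neglect mixing with the SM Higgs.

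We call the Higgs sector \emph{aligned} if $m_\mu$ and $m_d$ are proportional to one operator ${\cal O}$ built from the dark Higgs fields, and $m_u$ is proportional to ${\cal O}^*$. Expanding
\begin{equation}
{\cal O}=\langle{\cal O}\rangle\Big[1+\sum_i\frac{(s_i-ip_i)\phi_i}{\sqrt2V}\Big]
\end{equation}
gives $s_{fi}=s_i$ and $p_{fi}=p_i$ for all three fermions. This class allows any number of fields, any potential, and CP violation. The model of Ref.~\cite{DGHK} has ${\cal O}=\phi$ and a single state, with $s=1$ and $p=0$. We will also allow the muon and the quarks to use different operators, and then write $p_{qi}\equiv p_{ui}=p_{di}$, and likewise for $s_{qi}$.

The one-loop correction to the magnetic moment is~\cite{Leveille}
\begin{align}
\Delta a_\mu=a_V\Big\{&\sum_i\big[s_{\mu i}^2C_S(r_i)-p_{\mu i}^2C_P(r_i)\big]\nonumber\\
&-C_{A'}(r_{A'})\Big\},
\label{g2}
\end{align}
where each $r$ is a mediator mass divided by $m_\mu$, and
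\begin{equation}
a_V=\frac{m_\mu^2}{16\pi^2V^2}=7.07\times10^{-7}\Big(\frac{10\gev}{V}\Big)^2 .
\end{equation}
With $D=x^2+(1-x)r^2$, the loop functions are
\begin{gather}
C_S=\int_0^1\! dx\,\frac{x^2(2-x)}{D},\qquad C_P=\int_0^1\! dx\,\frac{x^3}{D},\nonumber\\
C_{A'}=\int_0^1\! dx\,\frac{x(1-x)(2-x)r^2+x^3}{D}.
\end{gather}

The numerator of $C_{A'}$ equals $x(2-x)D-x^3(1-x)$. Hence
\begin{equation}
C_{A'}=\frac23-\int_0^1dx\,\frac{x^3(1-x)}{D},
\end{equation}
which increases strictly from $1/2$ to $2/3$. The function $C_S$ decreases strictly from $3/2$ to $0$, and for $r<2$ it is
\begin{align}
C_S={}&\tfrac32-r^2-r^2(3-r^2)\ln r\nonumber\\
&-r(1-r^2)\sqrt{4-r^2}\,\arccos(r/2).
\end{align}
In particular $C_S(1)=1/2$ exactly, while $C_S=2/3$ at $r\simeq0.65$.

In the minimal model there is thus exactly one $m_{\phi'}$ with $\Delta a_\mu=0$ for each $m_{A'}$. It is independent of $V$, and falls from $m_\mu$ to $69\mev$ as $m_{A'}$ runs from zero to infinity. This is the analytic form of the window in Ref.~\cite{DGHK}. If $\phi$ mixes with neutral singlets, then $p_i=0$ and $\sum_is_i^2=1$, so exact cancellation still needs a scalar lighter than the muon.

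Without the scalars, Eq.~(\ref{damu}) requires $a_VC_{A'}<8.6\times10^{-10}$ at 95\% confidence. This gives $V>200$--$235\gev$, depending on $m_{A'}$. With them, $g_\mu-2$ alone places no limit on $V$.

\section{The Hyperfine Splitting of Muonic Hydrogen}
\label{sec:hfs}

\subsection{The Spin-Spin Potential}

The axial coupling of the $A'$ to the muon is $-g/2$. Its quark axial current is the isovector current, so the proton coupling is $+g\,g_A/2$, where $g_A=1.275$ is measured in neutron decay~\cite{PDG}. In the nonrelativistic limit $\bar f\gamma^\rho\gamma^5f\to(0,\bm\sigma)$. The unitary-gauge propagator then gives
\begin{equation}
U_{A'}(\bm q)=\frac{g_A}{8V^2}\,
\frac{m_{A'}^2\,\bm\sigma_\mu\!\cdot\!\bm\sigma_p+(\bm\sigma_\mu\!\cdot\!\bm q)(\bm\sigma_p\!\cdot\!\bm q)}{\bm q^2+m_{A'}^2}.
\label{UA}
\end{equation}

The $\phi_i$ couple to the quark pseudoscalar density in
\begin{equation}
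\partial_\rho(\bar u\gamma^\rho\gamma^5u-\bar d\gamma^\rho\gamma^5d)=2i(m_u\bar u\gamma^5u-m_d\bar d\gamma^5d),
\end{equation}
which has no gluon anomaly. Their pseudoscalar coupling to the proton is therefore $g_Am_p\,p_{qi}/\sqrt2V$. Each pseudoscalar vertex supplies a factor $\bm\sigma\cdot\bm q/2m$, so the fermion masses drop out:
\begin{equation}
U_i(\bm q)=\frac{g_A}{8V^2}\,p_{\mu i}p_{qi}\,
\frac{(\bm\sigma_\mu\!\cdot\!\bm q)(\bm\sigma_p\!\cdot\!\bm q)}{\bm q^2+M_i^2}.
\label{UP}
\end{equation}
As a check on the relative sign, Eq.~(\ref{UA}) at $m_{A'}=0$ coincides with Eq.~(\ref{UP}) for a Goldstone boson with $p_\mu=p_q=1$.

No other terms contribute at leading order. Vector-vector and scalar-scalar exchange are spin-independent. The vector-axial and scalar-pseudoscalar terms are odd under parity, and have no diagonal matrix elements. The exchanged momentum is spacelike, so branching fractions never enter.

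\subsection{The Measured Interval}

The CREMA experiment~\cite{CREMA} measured the frequencies $\nu_s$ of $2S_{1/2}^{F=0}\to2P_{3/2}^{F=1}$ and $\nu_t$ of $2S_{1/2}^{F=1}\to2P_{3/2}^{F=2}$. The quoted $2S$ splitting is obtained from
\begin{equation}
{\cal H}\equiv h\nu_s-h\nu_t=E_{\rm hfs}(2S)-E_{\rm hfs}(2P_{3/2})
\end{equation}
by adding the SM value of the $2P_{3/2}$ splitting. A light mediator affects both terms, so we compute the shift of ${\cal H}$ itself.

Let $\kappa=\alpha m_r=0.693\mev$ be the Bohr momentum, with $m_r$ the reduced mass. For a mediator of mass $M$, define $z=M/\kappa$, $y=z/(1+z)$, and
\begin{equation}
I_P=\frac{z^2}{2(1+z)^4},\qquad I_T=\frac{1+4z+5z^2}{4(1+z)^4}.
\label{I}
\end{equation}
The physical $F=1$ level of $2P_{3/2}$ contains some $2P_{1/2}$. We account for this by leaving its spin-triplet probability $\tau\in[0,1]$ arbitrary. First-order perturbation theory, carried out in the Appendix, gives
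\begin{equation}
\delta{\cal H}=E_0\Big[K_A(z_{A'})+\sum_ip_{\mu i}p_{qi}K_P(z_i)\Big],
\label{master}
\end{equation}
where
\begin{align}
E_0&=\frac{g_A\kappa^3}{16\pi V^2}=84.4\uev\,\Big(\frac{10\gev}{V}\Big)^2,\label{E0}\\
K_A&=\frac13+\frac23\,(y^4+\tau I_P)-\frac{1+5\tau}{30}\,I_T,\label{KA}\\
K_P&=\frac13-\frac13\,(y^4+\tau I_P)-\frac{1+5\tau}{30}\,I_T.\label{KP}
\end{align}
The $Z$ boson has the same pattern of axial couplings to $\mu$, $u$ and $d$, with $V=174\gev$. For this value Eq.~(\ref{E0}) gives $+0.28\uev$, in agreement with the known weak correction~\cite{Eides}.

\subsection{Absence of a Cancellation}

We first bound $K_A$. Since $I_P,I_T\geq0$ and $0\leq\tau\leq1$,
\begin{equation}
K_A\geq K_-(z)\equiv\frac13+\frac23\,y^4-\frac15\,I_T .
\end{equation}
Here $y$ increases with $z$, and
\begin{equation}
\frac{dI_T}{dz}=-\frac{z(1+5z)}{2(1+z)^5}\leq0 .
\end{equation}
So $K_-$ increases from $K_-(0)=1/3-1/20=17/60$. Also $y^4+I_P\leq1$, which gives $K_A\leq1$. For every dark photon mass, therefore,
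\begin{equation}
\frac{17}{60}\leq K_-(z)\leq K_A(z)\leq1 .
\label{KAbound}
\end{equation}
The floor is due to the longitudinal mode, which stays coupled as $g\to0$.

Next, $K_P$ is smallest at $\tau=1$. Evaluating it there, and dropping the negative terms containing $I_P$ and $I_T$ for the upper bound, we obtain
\begin{equation}
0<\frac{17+68z+95z^2+80z^3}{60(1+z)^4}\leq K_P\leq\frac{1-y^4}{3}.
\label{KPbound}
\end{equation}

In an aligned sector $p_{\mu i}p_{qi}=p_i^2$, so every term in Eq.~(\ref{master}) is non-negative. We arrive at our main result,
\begin{equation}
\delta{\cal H}\geq E_0\,K_-(m_{A'}/\kappa)\geq\frac{17}{60}\,E_0 .
\label{main}
\end{equation}
At leading order it holds for any number of spin-0 states, with any masses and mixings.

If the muon and the quarks use different operators, the pseudoscalar terms can be negative. Let $\|p_f\|^2=\sum_ip_{fi}^2$, and let $y_0$ refer to the lightest state with pseudoscalar couplings, of mass $M_0$. Equation~(\ref{KPbound}) and the Cauchy-Schwarz inequality give
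\begin{equation}
\delta{\cal H}\geq E_0\Big[K_-(m_{A'}/\kappa)-\frac{1-y_0^4}{3}\,\|p_\mu\|\,\|p_q\|\Big].
\label{nonaligned}
\end{equation}

For example, let two equally charged fields with vevs $V_1$ and $V_2$ give mass to the muon and the quarks, respectively. Then $V^2=V_1^2+V_2^2$. The imaginary component orthogonal to the Goldstone boson has $p_\mu=V_2/V_1$ and $p_q=-V_1/V_2$, up to a common sign. Rotating to mass eigenstates preserves the norms, so $\|p_\mu\|\|p_q\|=1$ for any ratio of vevs. For $m_{A'}\geq10\mev$ the bracket in Eq.~(\ref{nonaligned}) then exceeds $0.50$ for any $M_0$, and $0.76$ for $M_0\geq10\mev$.

In general $1-y_0^4\leq4\kappa/M_0$. To cancel the shift from such an $A'$, one would need $\|p_\mu\|\|p_q\|$ of order $M_0/\kappa$, with muon and quark couplings of opposite sign. We do not exclude that possibility.

The result also survives mixing of the $A'$ with other hidden vectors. If the eigenstates couple to the current in Eq.~(\ref{L}) with strengths $g_a$ and have masses $M_a$, define $1/2V^2=\sum_ag_a^2/M_a^2$. Then $K_A$ is replaced by its average with the positive weights $2V^2g_a^2/M_a^2$, and the floor $17/60$ is unchanged.

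\subsection{Higher-Order Corrections}

The omitted terms are suppressed by $\alpha$, or by $\kappa$ over a larger scale. We estimate them here, but have not computed them in full.

Electron vacuum polarization raises $|\psi_{2S}(0)|^2$ by $0.3\%$~\cite{PP}. A proton size $r\sim1\,$fm lowers the shift by about $2\kappa r=0.7\%$. The pion pole in the proton axial current replaces $\bm\sigma_p$ by $\bm\sigma_p-\bm q(\bm\sigma_p\cdot\bm q)/(\bm q^2+m_\pi^2)$. Inserted in Eq.~(\ref{UA}), this subtracts $K_P(m_\pi/\kappa)<0.007$ from $K_A$.

The vector couplings change the Fermi energy by a fraction of order $(g^2/e^2)\min(1,\kappa/m_{A'})$. This is at most an ${\cal O}(\alpha)$ correction to $E_0$ for $m_{A'}\lesssim m_\mu$. For a heavier $A'$ it becomes an ordinary radiative correction to a contact operator. Kinetic mixing with the photon alters only the vector couplings, and is negligible for $|\epsilon|\lesssim\max(g/e,10^{-3})$. This range includes the loop-induced value.

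A scalar with $M_i\gg\kappa$ acts through the wave function. For a short-range potential $\delta U$,
\begin{equation}
\frac{\delta\psi(0)}{\psi(0)}=-2m_r\int_0^\infty dr\,r\,\delta U(r).
\end{equation}
Its proton coupling is $s_{qi}\sigma_{\pi N}/\sqrt2V$, with $\sigma_{\pi N}\simeq60\mev$~\cite{sigma}. Multiplying $\delta|\psi(0)|^2/|\psi(0)|^2$ by the Fermi energy of $22.8\,$meV gives
\begin{equation}
\delta{\cal H}_i\simeq0.026\,s_{\mu i}s_{qi}\,\frac{10\mev}{M_i}\,E_0 .
\end{equation}
This is positive in an aligned sector, and is $0.3\%$ of $E_0$ for the $\phi'$ of Ref.~\cite{DGHK}.

To keep such terms small, we assume that states with scalar couplings weigh at least $10\mev$, and that
\begin{equation}
\sum_i\big(|s_{\mu i}s_{qi}|+|p_{\mu i}p_{qi}|\big)\min(1,r_i^{-2})\lesssim{\cal O}(1).
\label{regime}
\end{equation}
In an aligned sector with $p_i=0$, the cancellation in $g_\mu-2$ already implies Eq.~(\ref{regime}). Indeed $C_S$ decreases and $r^2C_S$ increases with $r$, so $C_S\geq\frac12\min(1,r^{-2})$. Setting $\Delta a_\mu=0$ then bounds the sum by $2C_{A'}\leq4/3$.

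We allow for all of these corrections by reducing the predicted shift by $5\%$.

\section{Allowed Values of $V$ and Future Probes}
\label{sec:allowed}

The measured $2S$ splitting is $22.8089(51)\,$meV~\cite{CREMA}, and the SM prediction of Ref.~\cite{AHP} is $22.8134(9)\,$meV. The prediction fixes the proton structure term using ordinary hydrogen. That input is unaffected at this order, because the electron has no axial coupling to the $A'$. Thus
\begin{equation}
\delta{\cal H}=(-4.5\pm5.2)\uev .
\end{equation}
A Gaussian likelihood with a flat prior on $\delta{\cal H}\geq0$ gives $\delta{\cal H}<7.7\uev$ at 95\% credibility. Using Eq.~(\ref{main}) with the $5\%$ reduction, we find
\begin{equation}
V>32.3\gev\times\sqrt{K_-(m_{A'}/\kappa)} .
\label{limit}
\end{equation}

Table~\ref{tab} lists the consequences. It also shows the limits obtained with the earlier prediction $22.8123(33)\,$meV~\cite{PP}, which has a larger uncertainty and gives $\delta{\cal H}<9.9\uev$.

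\begin{table}[t]
\caption{\label{tab}Results for aligned Higgs sectors. The minimum shift and the pull refer to $V=10\gev$ and include the $5\%$ reduction. The last two columns give the 95\% lower limit on $V$ in GeV, rounded down, for two SM predictions.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$m_{A'}$ & $K_-$ & Shift ($\mu$eV) & Pull & Ref.~\cite{AHP} & Ref.~\cite{PP}\\
\hline
any & 0.283 & 23 & $5.2\sigma$ & 17 & 15\\
$\geq1\mev$ & 0.390 & 31 & $6.9\sigma$ & 20 & 17\\
$\geq10\mev$ & 0.842 & 68 & $13.9\sigma$ & 29 & 26\\
$\geq56\mev$ & 0.968 & 78 & $15.8\sigma$ & 31 & 27\\
\end{tabular}
\end{ruledtabular}
\end{table}

The invisible window of Ref.~\cite{DGHK} is covered by the third row, and the visible window by the fourth. This includes the region $m_{A'}>110\mev$, which was found there to be out of reach of planned displaced detectors. In both windows $\nu_s-\nu_t$ would move by at least $16\,$GHz, whereas it is known to $1.2\,$GHz. Higher orders would have to reduce the shift by a factor of nine to change this conclusion.

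For the two-field sector below Eq.~(\ref{nonaligned}), with $m_{A'}\geq10\mev$, we find $V>23\gev$ for any pseudoscalar mass. This rises to $V>28\gev$ for $M_0\geq10\mev$.

The limit cannot be raised appreciably with these two measurements. For any larger $V$, the minimal model with the $m_{\phi'}$ of Section~\ref{sec:model} has $\Delta a_\mu=0$ and a shift close to $E_0K_A$. The range between Eq.~(\ref{limit}) and about $200\gev$ is thus not excluded by our argument.

That range can be reached with the ground-state splitting, which FAMU and CREMA are pursuing~\cite{FAMU,HyperMu}. For an aligned sector, the Appendix gives
\begin{equation}
\delta E_{\rm hfs}(1S)\geq8E_0\Big[\frac13+\frac23\,\frac{z_{A'}^2}{(z_{A'}+2)^2}\Big].
\label{1S}
\end{equation}
With the present theoretical uncertainty of $5\uev$~\cite{MPP}, a measurement would be sensitive to $V\simeq80\gev$ for $m_{A'}\gg\kappa$.

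We can also eliminate $V$ between Eqs.~(\ref{g2}) and (\ref{1S}). For $m_{A'}\geq10\mev$ the bracket in Eq.~(\ref{1S}) exceeds $0.84$, while $C_{A'}\leq2/3$. Therefore
\begin{equation}
\delta E_{\rm hfs}(1S)\geq1.2\uev\times\frac{|\Delta a_\mu^{A'}|}{10^{-9}},
\end{equation}
where $\Delta a_\mu^{A'}=-a_VC_{A'}$. Whenever this contribution is large enough to need cancelling, the ground-state splitting moves by more than $5\,$ppm. CREMA aims at $1\,$ppm, so a prediction of similar accuracy would test the whole range.

\section{Flavor Observables}
\label{sec:flavor}

The ratios $R_{K^{(*)}}$ now agree with the SM~\cite{LHCb}. It is still useful to know how much lepton non-universality the light $A'$ can generate. Two-body $B$ decays are known to constrain such effects~\cite{Dror,SS}. Together with Eq.~(\ref{limit}), they give a bound that needs no information about $A'$ decays.

Write the flavor-changing vertex as $gA'_\rho\,\bar s\gamma^\rho(\theta_LP_L+\theta_RP_R)b$, and let $\theta=\theta_L+\theta_R$. In the operator basis of Ref.~\cite{DGHK}, $A'$ exchange gives $C_9^{(\prime)NU}=C_{10}^{(\prime)NU}$, with
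\begin{equation}
|C_9^{NU}+C_9^{\prime NU}|=\frac{|\theta|}{4V^2{\cal N}}\,\frac{m_{A'}^2}{q^2-m_{A'}^2}.
\end{equation}
Here ${\cal N}=\alpha G_F|V_{tb}V_{ts}|/\sqrt2\pi\simeq8.1\times10^{-10}\gev^{-2}$. The same vertex gives
\begin{equation}
\Gamma(B\to KA')=\frac{|\theta|^2f_+^2\,\lambda^{3/2}(m_B^2,m_K^2,m_{A'}^2)}{128\pi V^2m_B^3},
\end{equation}
where $\lambda$ is the K\"all\'en function.

We take $m_{A'}\leq200\mev$, $f_+\simeq0.33$~\cite{HPQCD} and $\tau_{B^+}=1.64\,$ps~\cite{PDG}. The branching fraction is then ${\cal B}=9.6\times10^{10}\,|\theta|^2(\!\gev/V)^2$. Eliminating $\theta$, we obtain
\begin{equation}
|C_9^{NU}+C_9^{\prime NU}|\simeq\frac{10^3\gev}{V}\,\frac{m_{A'}^2}{q^2-m_{A'}^2}\,\sqrt{\cal B}.
\end{equation}

An $A'$ this light cannot decay to charm. The inclusive yield $Br(B^+\to\bar D^0X)=(79\pm4)\%$~\cite{PDG} therefore implies ${\cal B}<0.3$. Subject to Eq.~(\ref{limit}), the coefficient is largest at $m_{A'}=200\mev$. At the scale $q^2=4\gev^2$ used in Ref.~\cite{DGHK}, we find
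\begin{equation}
|C_9^{NU}+C_9^{\prime NU}|<0.18 .
\end{equation}
The four benchmarks of that paper require $0.30$, $3.65$, $0.8$ and $3.27$. They cannot be recovered by moving to a larger $V$.

\section{Conclusion}
\label{sec:conclusion}

At fixed $V$, the dark photon of $U(1)_{T3R}$ contributes to both $g_\mu-2$ and the hyperfine splitting of muonic hydrogen by amounts that depend only weakly on its mass. A dark Higgs can cancel the first contribution, but no aligned Higgs sector can cancel the second at leading order. This gives $V>29\gev$ for $m_{A'}\geq10\mev$, and $V>17\gev$ for any mass. The windows at $V=10\gev$ are excluded however the mediators decay. Quantities that scale as $V^{-4}$, such as the dark matter scattering cross sections of Ref.~\cite{DGHK}, are reduced by a factor of at least 70 in those mass ranges.

The limits rest on a leading-order calculation, with higher orders estimated under the conditions of Section~\ref{sec:hfs}. They leave open non-aligned sectors with very large pseudoscalar couplings of opposite sign. They also leave open larger values of $V$, where searches for specific final states can be more sensitive. A ppm-level test of the ground-state splitting would cover those values without assumptions about decays.

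\appendix

\section{Atomic Matrix Elements}

Let $Y=e^{-Mr}/4\pi r$, $T=(M^2+3M/r+3/r^2)Y$, and $S_{12}=3(\bm\sigma_\mu\cdot\hat{\bm r})(\bm\sigma_p\cdot\hat{\bm r})-\bm\sigma_\mu\cdot\bm\sigma_p$. The Fourier transform of $q_aq_b/(\bm q^2+M^2)$ is
\begin{equation}
-\partial_a\partial_bY=\frac{\delta_{ab}}{3}\big[\delta^3(\bm r)-M^2Y\big]-\Big(\hat r_a\hat r_b-\frac{\delta_{ab}}{3}\Big)T .
\end{equation}
Equations~(\ref{UA}) and (\ref{UP}) therefore both take the form
\begin{equation}
U=\frac{g_A}{8V^2}\Big\{\bm\sigma_\mu\!\cdot\!\bm\sigma_p\Big[\frac{\delta^3(\bm r)}{3}+cM^2Y\Big]-\frac{S_{12}}{3}\,T\Big\}.
\end{equation}
Here $c=2/3$ for the $A'$. For a pseudoscalar $c=-1/3$, and there is an overall factor $p_{\mu i}p_{qi}$.

The radial densities are
\begin{equation}
R_{20}^2=\frac{\kappa^3}{2}\Big(1-\frac{\kappa r}{2}\Big)^2e^{-\kappa r},\quad
R_{21}^2=\frac{\kappa^5r^2}{24}\,e^{-\kappa r},
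\end{equation}
and $\rho\equiv|\psi_{2S}(0)|^2=\kappa^3/8\pi$. Using $\int_0^\infty dr\,r^ne^{-(M+\kappa)r}=n!/(M+\kappa)^{n+1}$, we have
\begin{align}
\frac{\langle M^2Y\rangle_{2S}}{\rho}&=\frac{z^2}{(1+z)^2}-\frac{2z^2}{(1+z)^3}+\frac{3z^2}{2(1+z)^4}\nonumber\\
&=y^4+I_P,\\
\frac{\langle M^2Y\rangle_{2P}}{\rho}&=\frac{z^2}{2(1+z)^4}=I_P,\\
\frac{\langle T\rangle_{2P}}{\rho}&=\frac{z^2}{2(1+z)^4}+\frac{z}{2(1+z)^3}+\frac{1}{4(1+z)^2}\nonumber\\
&=I_T .
\end{align}

In the $2S$ levels, $\bm\sigma_\mu\cdot\bm\sigma_p$ equals $1$ for $F=1$ and $-3$ for $F=0$, and $\langle S_{12}\rangle=0$. Hence
\begin{equation}
\delta E_{\rm hfs}(2S)=E_0\Big[\frac13+c\,(y^4+I_P)\Big].
\label{2S}
\end{equation}
For $c=-1/3$ this has the mass dependence found in Ref.~\cite{FP}.

The $2P$ level with $F=2$ is the state $^3P_2$, for which $(\langle\bm\sigma_\mu\cdot\bm\sigma_p\rangle,\langle S_{12}\rangle)=(1,-2/5)$. The $F=1$ level is a superposition of $^3P_1$, with values $(1,2)$, and $^1P_1$, with values $(-3,0)$. Both operators conserve total spin, so there is no interference between the two components. The values for $F=1$ are thus $(4\tau-3,\,2\tau)$, where $\tau=1/3$ if mixing with $2P_{1/2}$ is neglected. It follows that
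\begin{equation}
\delta E_{\rm hfs}(2P_{3/2})=E_0\Big[c\,(1-\tau)I_P+\frac{1+5\tau}{30}\,I_T\Big].
\end{equation}
Subtracting this from Eq.~(\ref{2S}) gives Eqs.~(\ref{master}), (\ref{KA}) and (\ref{KP}).

For the ground state, $|\psi_{1S}(0)|^2=8\rho$ and $\langle M^2Y\rangle_{1S}=8\rho\,z^2/(z+2)^2$. The shift is $8E_0[1/3+cz^2/(z+2)^2]$. This is positive for both values of $c$, which gives Eq.~(\ref{1S}).

\begin{thebibliography}{99}
\bibitem{FNAL} D.~P.~Aguillard {\it et al.} (Muon $g-2$), arXiv:2506.03069 and arXiv:2606.17323.
\bibitem{WP25} R.~Aliberti {\it et al.}, Phys.\ Rept.\ {\bf 1143}, 1 (2025), arXiv:2505.21476.
\bibitem{Fang} R.~Fang, J.~Guo, M.~Li, J.~Liu, X.-P.~Wang and Y.~Xiong, arXiv:2608.27258.
\bibitem{DGHK} B.~Dutta, S.~Ghosh, P.~Huang and J.~Kumar, arXiv:2105.07655.
\bibitem{DGK} B.~Dutta, S.~Ghosh and J.~Kumar, Phys.\ Rev.\ D {\bf 100}, 075028 (2019); {\bf 102}, 075041 (2020).
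\bibitem{Dror} J.~A.~Dror, R.~Lasenby and M.~Pospelov, Phys.\ Rev.\ D {\bf 96}, 075036 (2017).
\bibitem{CREMA} A.~Antognini {\it et al.}, Science {\bf 339}, 417 (2013).
\bibitem{Fayet} P.~Fayet, Nucl.\ Phys.\ B {\bf 187}, 184 (1981).
\bibitem{BMP} B.~Batell, D.~McKeen and M.~Pospelov, Phys.\ Rev.\ Lett.\ {\bf 107}, 011803 (2011); S.~G.~Karshenboim, D.~McKeen and M.~Pospelov, arXiv:1401.6154.
\bibitem{Carlson} C.~E.~Carlson, Prog.\ Part.\ Nucl.\ Phys.\ {\bf 82}, 59 (2015), arXiv:1502.05314.
\bibitem{KM} W.-Y.~Keung and D.~Marfatia, Phys.\ Lett.\ B {\bf 746}, 315 (2015), arXiv:1501.00455.
\bibitem{FP} C.~Frugiuele and C.~Peset, JHEP {\bf 05}, 002 (2022), arXiv:2107.13512.
\bibitem{Fadeev} P.~Fadeev {\it et al.}, Phys.\ Rev.\ A {\bf 99}, 022113 (2019); {\bf 105}, 022812 (2022); L.~Cong, F.~Ficek, P.~Fadeev and D.~Budker, arXiv:2408.11009.
\bibitem{Leveille} J.~P.~Leveille, Nucl.\ Phys.\ B {\bf 137}, 63 (1978).
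\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\bibitem{Eides} M.~I.~Eides, Phys.\ Rev.\ A {\bf 85}, 034503 (2012).
\bibitem{PP} C.~Peset and A.~Pineda, JHEP {\bf 04}, 060 (2017), arXiv:1612.05206.
\bibitem{sigma} M.~Hoferichter, J.~Ruiz de Elvira, B.~Kubis and U.-G.~Mei{\ss}ner, Phys.\ Rev.\ Lett.\ {\bf 115}, 092301 (2015).
\bibitem{AHP} A.~Antognini, F.~Hagelstein and V.~Pascalutsa, Ann.\ Rev.\ Nucl.\ Part.\ Sci.\ {\bf 72}, 389 (2022), arXiv:2205.10076.
\bibitem{FAMU} C.~Pizzolotto {\it et al.}, Eur.\ Phys.\ J.\ A {\bf 56}, 185 (2020).
\bibitem{HyperMu} P.~Amaro {\it et al.}, arXiv:2112.00138.
\bibitem{MPP} A.~Maro\'n, M.~Pa\'ntak and K.~Pachucki, arXiv:2604.06930.
\bibitem{LHCb} R.~Aaij {\it et al.} (LHCb), Phys.\ Rev.\ Lett.\ {\bf 131}, 051803 (2023).
\bibitem{SS} F.~Sala and D.~M.~Straub, Phys.\ Lett.\ B {\bf 774}, 205 (2017).
\bibitem{HPQCD} W.~G.~Parrott, C.~Bouchard and C.~T.~H.~Davies (HPQCD), Phys.\ Rev.\ D {\bf 107}, 014510 (2023).
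\end{thebibliography}

\end{document}
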